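# The Wronskian isomorphism and Hermite reciprocity for arbitrary partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** McDowell and Wildon proved the Wronskian isomorphism and Hermite reciprocity over every field. The Wronskian isomorphism has since been extended to hooks and, as a filtration, to two-row partitions. We extend both theorems to all partitions and skew partitions, over every commutative ring, with explicit maps. The extension rests on a freeness property, which we show characterises the polynomial functors having a Weyl filtration. We deduce that Stanley's hook content formula and King's conjugate partition isomorphism hold as module isomorphisms in every characteristic, after tensoring with one Steinberg module that depends only on the size of the partition.

## 1. Introduction

Let $E$ be the natural representation of $\mathrm{GL}_2$ over a commutative ring $K$. Representations are representations of group schemes, so all results restrict to $\mathrm{GL}_2(K)$ or $\mathrm{SL}_2(K)$ with no condition on the size of $K$.

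Write $\operatorname{Sym}^n$ for the symmetric power and $\operatorname{Sym}_n$ for the symmetric tensors. Put $V_d=\operatorname{Sym}^dE$, with $V_d=0$ for $d<0$. For a skew diagram $\theta$, let $\theta'$ be its transpose, $\Delta^\theta$ its Weyl functor and $\nabla^\theta$ the dual Schur functor. Thus $\Delta^{(n)}=\operatorname{Sym}_n$ and $\Delta^{(1^n)}=\bigwedge^n$.

### 1.1 Previously known results

McDowell and Wildon [MW], and in an equivalent form Aprodu, Farkas, Papadima, Raicu and Weyman [AFPRW], proved the $\mathrm{SL}_2$-isomorphisms
$$\textstyle\bigwedge^nV_d\cong \operatorname{Sym}_nV_{d-n+1}\quad\text{(Wronskian)},\qquad \operatorname{Sym}_a\operatorname{Sym}^bE\cong\operatorname{Sym}^b\operatorname{Sym}_aE\quad\text{(Hermite)}$$
over every field. McDowell and Wildon also showed that King's complex isomorphism [Ki] between plethysms for conjugate partitions can fail in characteristic $p$, whatever dualities are inserted [MW, Theorem 1.6].

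Gutiérrez, Martínez, Szwej and Wildon extended the Wronskian isomorphism, over every field, to two families of shapes.

* **Hooks** [GMSW1], after the case $a=1$ in [MaW]. Here $\Delta^{(a+1,1^b)}V_d\cong \operatorname{Sym}_aV_b\otimes\operatorname{Sym}_{a+b+1}V_{d-b}$. That paper asks which other instances of the hook content formula have characteristic-free lifts.
* **Two rows** [GMSW2]. Here $\Delta^{(a,b)}V_d$ has a filtration with layers $\Delta^{(a-k,b-k)}V_k\otimes\operatorname{Sym}_{a+b}V_{d-k}$ for $1\le k\le b$.

To my knowledge, these are the most general partitions treated in arbitrary characteristic.

### 1.2 New results

Let $\theta$ have $n\ge1$ boxes. Multiplication of binary forms makes
$$R=\bigoplus_d\operatorname{Sym}_nV_d\quad\text{a graded ring, and}\quad N^\theta=\bigoplus_d\Delta^\theta V_d\quad\text{a graded $R$-module.}$$
Define the representation $M^\theta_k=(N^\theta/R_+N^\theta)_k$.

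A *descent* of a standard tableau $T$ is an entry $i$ such that $i+1$ lies in a lower row. Let $\operatorname{des}T$ be the number of descents, and let $\operatorname{comaj}T$ be the sum of $n-i$ over the descents $i$.

**Theorem A (Wronskian theorem for all shapes).** *Over any commutative ring, $N^\theta$ is a free $R$-module. It has an explicit basis $\{b_T\}$ indexed by the standard tableaux of shape $\theta$, with $b_T$ in degree $\operatorname{des}T$.*

*For every $d$, the module $\Delta^\theta\operatorname{Sym}^dE$ has a canonical $\mathrm{GL}_2$-filtration $0=\mathcal F_{-1}\subseteq\dots\subseteq\mathcal F_{n-1}$, and multiplication induces isomorphisms*
$$M_k^\theta\otimes\operatorname{Sym}_n\operatorname{Sym}^{d-k}E\;\xrightarrow{\ \sim\ }\;\mathcal F_k/\mathcal F_{k-1}.$$
*The $b_T$ with $\operatorname{des}T=k$ give a $K$-basis of $M^\theta_k$, and $\operatorname{diag}(z,1)$ acts on $b_T$ by $z^{\operatorname{comaj}T}$.*

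**Theorem B (Hermite reciprocity for all shapes).** *Over any commutative ring there is an explicit perfect $\mathrm{GL}_2$-equivariant pairing*
$$M_k^\theta\otimes M^{\theta'}_{n-1-k}\longrightarrow(\det E)^{\otimes n(n-1)/2}.$$

Theorem A for a column is the Wronskian isomorphism, and Theorem B for a hook is Hermite reciprocity. Section 5 recovers the hook and two-row theorems as special cases.

The next theorem determines exactly which functors have the freeness property of Theorem A. The *Weyl filtration dimension* of a nonzero strict polynomial functor $F$ is the largest $i$ such that $\operatorname{Ext}^i(F,\nabla^\mu)\ne0$ for some partition $\mu$.

**Theorem C (converse).** *Let $K$ be a field and $F\neq0$ a homogeneous strict polynomial functor of degree $n$. The projective dimension of the $R$-module $N(F)=\bigoplus_dF(V_d)$ equals the Weyl filtration dimension of $F$. In particular, $N(F)$ is free if and only if $F$ has a Weyl filtration, and $N(\nabla^\lambda)$ is free if and only if $\nabla^\lambda\cong\Delta^\lambda$.*

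For a box $u$, let $c(u)=\operatorname{col}(u)-\operatorname{row}(u)$ be its content and $h(u)$ its hook length.

**Theorem D.** *Let $K$ be a field of characteristic $p>0$. Let $q$ be the largest power of $p$ with $q\le n$, and put $S=V_{q-1}$. Thus $S$ is trivial when $p>n$. For every $d$ and every partition $\lambda$ of $n$, the following are isomorphisms of $\mathrm{SL}_2$-modules.*

**(a)** *Each $S\otimes M_k^\theta$ is a tilting module, and*
$$S\otimes\Delta^\theta V_d\cong\bigoplus_kS\otimes M^\theta_k\otimes\operatorname{Sym}_nV_{d-k}.$$

**(b)** *(Hook content formula.)*
$$S\otimes\Big(\bigotimes_{u\in\lambda}V_{h(u)-1}\Big)\otimes\Delta^\lambda V_d\;\cong\; S\otimes\bigotimes_{u\in\lambda}V_{d+c(u)}.$$
*If $q$ is a hook length of $\lambda$, then $S$ may be omitted from both sides.*

**(c)** *(King's isomorphism.) If $\lambda=(\beta_1+t,\dots,\beta_s+t\mid\beta_1,\dots,\beta_s)$ in Frobenius notation, then*
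$$S\otimes\Delta^\lambda V_d\cong S\otimes\Delta^{\lambda'}V_{d+t}.$$

The point of Theorem D is that $S$ does not depend on $d$. It cannot be omitted in general from any of the three parts (Remark 7.3).

By (b), if every prime power up to $|\lambda|$ is a hook length of $\lambda$, then the hook content formula lifts over **every** field with no extra factor. The partitions $(30j+13,2)$, $j\ge0$, are examples. Indeed, the only positive integers up to $a+2$ that are not hook lengths of $(a,2)$ are $a-1$ and $a+2$, and here these are multiples of $6$ and $15$. This gives infinitely many non-hook answers to the question in [GMSW1].

### 1.3 Sources of the ideas

The polynomial model below is that of Grinberg and of [GMSW1]. The ring $R$ and its module $N^{(1^n)}$ appear in work of Raicu and Sam [RS].

In characteristic zero the $N^\lambda$ are modules of covariants, studied by Raicu, Sam and Weyman [RSW]; see also [Sz]. They are then direct summands of a Segre ring, and I claim no novelty for Theorems A and B in that case. This decomposition is not available in small characteristic.

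The $b_T$ are integral versions of higher Specht polynomials [ATY], and the leading-term method is modelled on descent bases [GS, ABR].

## 2. The polynomial model

Let $X,Y$ be the basis of $E$. Identify $V_d$ with the polynomials in $x$ of degree at most $d$, by $X^iY^{d-i}\mapsto x^i$. Attach a variable $x_u$ to each box $u\in\theta$. Then $V_d^{\otimes n}$ consists of the polynomials in which every exponent is at most $d$. From now on the *degree* of an element means the index $d$.

The ring $\bigoplus_dV_d^{\otimes n}$ carries commuting actions of $\mathrm{GL}_2$ and of the symmetric group $\mathfrak S$ of the boxes, both by graded ring automorphisms. Its $\mathfrak S$-invariants form $R$. By the fundamental theorem on symmetric polynomials, $R$ is the polynomial ring on the elementary symmetric polynomials $e_0,\dots,e_n\in R_1$.

For $H\le\mathfrak S$ put $A_H=\sum_{\sigma\in H}\operatorname{sgn}(\sigma)\sigma$. Let $\mathrm{Row}$ and $\mathrm{Col}$ be the row and column groups of $\theta$. Then
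$$N^\theta_d=\Delta^\theta V_d=A_{\mathrm{Col}}\big((V_d^{\otimes n})^{\mathrm{Row}}\big).$$
This is the definition of [ABW], with exterior powers embedded in tensor powers by antisymmetrisation. It shows that $N^\theta$ is an $R$-module. By [ABW, Theorem II.3.16], $N^\theta_d$ is $K$-free, of rank the number of semistandard tableaux of shape $\theta$ with entries in $\{0,\dots,d\}$.

A *filling* is a map $U:\theta\to\mathbb Z_{\ge0}$, and $x^U=\prod_ux_u^{U(u)}$. The *type* of $U$ is the weakly increasing list of its entries. A *labelling* is a bijection $\pi:\theta\to\{1,\dots,n\}$. For a type $m=(m_1\le\dots\le m_n)$, write $m\circ\pi$ for the filling $u\mapsto m_{\pi(u)}$.

For a standard tableau $T$, define the type $a(T)$ by
$$a(T)_i=\#\{\text{descents }j\text{ of }T:\ j<i\}.$$
We use the standardisation bijection [St, §7.19]. The map
$$(T,m)\longmapsto(a(T)+m)\circ T\tag{1}$$
is a bijection from pairs consisting of a standard tableau and a type onto the semistandard tableaux. The largest entry of the image is $\operatorname{des}T+m_n$.

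**Definition.** Let $r_T=\sum x^U$, summed over the distinct fillings $U$ obtained from $a(T)\circ T$ by rearranging within rows. Put
$$b_T=A_{\mathrm{Col}}(r_T)\in N^\theta_{\operatorname{des}T}.$$

We need three statistics:
$$\|U\|^2=\sum_uU(u)^2,\qquad\kappa(U)=\sum_u\operatorname{col}(u)\,U(u),\qquad\gamma(\pi)=\sum_uc(u)\,\pi(u).$$

**Lemma 2.1.** *If $U_1,U_2$ have types $a,m$, then $\|U_1+U_2\|^2\le\sum_i(a_i+m_i)^2$. If equality holds, then $U_1=a\circ\pi$ and $U_2=m\circ\pi$ for a common labelling $\pi$.*

*Proof.* If $U_1(u)<U_1(v)$ and $U_2(u)>U_2(v)$, then swapping these two entries of $U_2$ strictly increases the norm. If there is no such pair, then $U_1$ and $U_2$ can be sorted simultaneously. ∎

**Lemma 2.2.** *Let $T$ be standard, and let $\pi$ be a labelling such that $a(T)\circ\pi$ is a row rearrangement of $a(T)\circ T$. Then:*

1. *for every type $m$ we have $\kappa(m\circ\pi)\le\kappa(m\circ T)$, with equality only if $m\circ\pi=m\circ T$;*
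2. *$\gamma(\pi)\le\gamma(T)$, with equality only if $\pi=T$.*

*Proof.* A *move* swaps the labels of boxes $u,v$, where $v$ is strictly to the right of and weakly above $u$, and $\pi(u)>\pi(v)$. A move strictly increases $\gamma(\pi)$. It changes $\kappa(m\circ\pi)$ by
$$(\operatorname{col}v-\operatorname{col}u)(m_{\pi(u)}-m_{\pi(v)}),$$
which is positive unless the move leaves $m\circ\pi$ unchanged. So it suffices to reach $T$ from $\pi$ by moves.

First use moves to make each row of $\pi$ increasing. Now $a(T)\circ\pi$ has weakly increasing rows, so it equals $a(T)\circ T$. Hence $\pi$ and $T$ use the same labels on each level set of this filling.

In $T$, such a level set carries consecutive labels with no descent between them. So each of its boxes is strictly to the right of and weakly above the previous one. Sorting the labels of $\pi$ within each level set therefore uses only moves, and it produces $T$. ∎

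## 3. Proof of Theorem A

Put $w(U)=(\|U\|^2,\kappa(U))$, and order these pairs lexicographically. The statistic $w$ is invariant under $\mathrm{Col}$.

For a type $m$, let $\sigma_m$ be the sum of $x^U$ over all fillings of type $m$. The $\sigma_m$ with $m_n\le j$ form a basis of $R_j$.

Fix $(T,m)$, write $a=a(T)$, and let $U=(a+m)\circ T$. We have
$$\sigma_mr_T=\sum x^{U_1+U_2},$$
where $U_1$ runs over the row rearrangements of $a\circ T$ and $U_2$ over the fillings of type $m$. By Lemma 2.1, $\|U_1+U_2\|\le\|U\|$. If equality holds, then $U_1=a\circ\pi$ and $U_2=m\circ\pi$ for some $\pi$. In that case Lemma 2.2(1), applied to both $a$ and $m$, gives $\kappa(U_1+U_2)<\kappa(U)$ unless $U_1=a\circ T$ and $U_2=m\circ T$. Thus
$$\sigma_mr_T=x^U+(\text{monomials with strictly smaller }w).$$

Apply $A_{\mathrm{Col}}$. A non-identity column permutation of $U$ is not semistandard. Hence $x^U$ has coefficient $1$ in $\sigma_mb_T$, and any other semistandard $U'$ for which $x^{U'}$ occurs has $w(U')<w(U)$.

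Now fix $d$, and let $\mathcal U$ be the set of semistandard tableaux with entries at most $d$. By (1), $\mathcal U$ indexes the pairs $(T,m)$ with $m_n\le d-\operatorname{des}T$. Consider the maps
$$K^{\mathcal U}\longrightarrow N_d^\theta\longrightarrow K^{\mathcal U}.$$
The first sends $(T,m)$ to $\sigma_mb_T$. The second records the coefficients of the monomials $x^{U'}$ with $U'\in\mathcal U$. We have shown that the composite is unitriangular. All three modules are free of the same rank, so both maps have unit determinant. Therefore
$$N_d^\theta=\bigoplus_TR_{d-\operatorname{des}T}\,b_T,$$
and the $b_T$ form an $R$-basis of $N^\theta$.

Let $\mathcal F_kN^\theta$ be the submodule generated by the elements of degree at most $k$. It is $\mathrm{GL}_2$-stable and has $R$-basis $\{b_T:\operatorname{des}T\le k\}$. Multiplication induces an equivariant map
$$M_k^\theta\otimes R_{d-k}\to(\mathcal F_kN^\theta/\mathcal F_{k-1}N^\theta)_d,$$
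which sends a basis to a basis. Finally, the exponents of each monomial in $b_T$ sum to $\sum_ia(T)_i=\operatorname{comaj}T$. ∎

## 4. Proof of Theorem B

By Theorem A for a column, the image of $A_{\mathfrak S}$ on $\bigoplus_dV_d^{\otimes n}$ is the free module $R\delta$, where $\delta$ is the Vandermonde determinant in degree $n-1$. As a representation, $K\delta=\bigwedge^nV_{n-1}\cong(\det E)^{\otimes n(n-1)/2}$.

Identify the boxes of $\theta'$ with those of $\theta$. Then $N^{\theta'}$ consists of the elements $A_{\mathrm{Row}}g$ with $g$ invariant under $\mathrm{Col}$. For row-invariant $f$ and column-invariant $g$, define
$$\langle A_{\mathrm{Col}}f,\;A_{\mathrm{Row}}g\rangle=A_{\mathfrak S}(fg)\in R\delta.\tag{2}$$
We have
$$A_{\mathfrak S}(fg)=\sum_{\sigma\in\mathfrak S/\mathrm{Col}}\operatorname{sgn}(\sigma)\,\sigma\big(g\cdot A_{\mathrm{Col}}f\big),$$
so the value depends on $f$ only through $A_{\mathrm{Col}}f$. Likewise it depends on $g$ only through $A_{\mathrm{Row}}g$.

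Thus (2) is a well-defined, $R$-bilinear, equivariant pairing $N^\theta\times N^{\theta'}\to R\delta$. Reducing modulo $R_+$ gives pairings $M^\theta_k\times M^{\theta'}_{n-1-k}\to K\delta$. We show that their Gram matrices are triangular.

Let $\rho=(0,1,\dots,n-1)$. Transposition of standard tableaux complements the descent set, so $a(Q')=\rho-a(Q)$. Let $T,Q$ be standard of shape $\theta$, each with $k$ descents. Then
$$\langle b_T,b_{Q'}\rangle=\sum A_{\mathfrak S}(x^{U_1+U_2}),$$
where $U_1$ runs over the row rearrangements of $a(T)\circ T$ and $U_2$ over the column rearrangements of $a(Q')\circ Q$.

Suppose a term is nonzero. The entries of $U_1+U_2$ are then distinct and at most $n-1$, so $U_1+U_2$ has type $\rho$. Summing over the boxes that hold its $j$ smallest entries gives
$$\sum_{i\le j}\rho_i\ \ge\ \sum_{i\le j}a(T)_i+\sum_{i\le j}\big(\rho_i-a(Q)_i\big)\qquad(1\le j\le n).$$
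Hence $a(T)\le a(Q)$ lexicographically.

Suppose further that $a(T)=a(Q)$. Then equality holds in Lemma 2.1, so $U_1=a(T)\circ\pi$ and $U_2=a(Q')\circ\pi$ for some $\pi$. Apply Lemma 2.2(2) to $\theta$ and to $\theta'$, noting that transposition negates contents. This gives
$$\gamma(Q)\le\gamma(\pi)\le\gamma(T),$$
and $\gamma(Q)=\gamma(T)$ forces $Q=\pi=T$. When $Q=T$, the single term with $\pi=T$ contributes $A_{\mathfrak S}(x^{\rho\circ T})=\pm\delta$.

Order the tableaux by increasing $a(T)$ and then by decreasing $\gamma(T)$. The Gram matrix is then triangular with diagonal entries $\pm1$. ∎

A graded map between finitely generated graded free $R$-modules is an isomorphism if it is one modulo $R_+$. So (2) also gives
$$N^{\theta'}\xrightarrow{\ \sim\ }\operatorname{Hom}_R(N^\theta,R\delta).\tag{3}$$

## 5. The modules $M_k^\lambda$

From now on we restrict to $\mathrm{SL}_2$. A standard tableau of partition shape $\lambda$ has at least $\ell(\lambda)-1$ and at most $n-\lambda_1$ descents.

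**Hooks.** For $\lambda=(a+1,1^b)$, only $k=b$ occurs. Since $V_b$ has rank $b+1$, removing the full first column gives $M_b^\lambda=\Delta^\lambda V_b\cong\operatorname{Sym}_aV_b$. Theorem A becomes the $R$-linear isomorphism
$$\Delta^{(a+1,1^b)}V_d\cong\operatorname{Sym}_aV_b\otimes R_{d-b}.\tag{4}$$
This is the hook theorem of [GMSW1]. For $a=0$ the map is multiplication by $\delta$, which is the Wronskian map of [MW] up to sign. Theorem B becomes
$$\operatorname{Sym}_aV_b\cong(\operatorname{Sym}_bV_a)^*\cong\operatorname{Sym}^b\operatorname{Sym}_aE,$$
which is Hermite reciprocity.

**A new example.** For $\lambda=(3,2,1)$, only $k=2,3$ occur. By (4), $M_2^\lambda\cong\Delta^{(2,1)}V_2\cong E\otimes\operatorname{Sym}_3E$. By Theorem B, $M_3^\lambda$ is its dual. So over every ring there is an exact sequence
$$0\to E\otimes\operatorname{Sym}_3E\otimes\operatorname{Sym}_6V_{d-2}\to\Delta^{(3,2,1)}V_d\to E\otimes\operatorname{Sym}^3E\otimes\operatorname{Sym}_6V_{d-3}\to0.$$

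**A geometric description.** Let $K$ be an algebraically closed field and let $\lambda$ have $r$ rows. Dualising the presentation of $\Delta^\lambda V$ in [ABW, II.3] identifies $(\Delta^\lambda V)^*$, naturally in $V$, with a space of polynomial functions $\varphi(f_1,\dots,f_r)$ on $V^r$. These are the functions of multidegree $\lambda$ that are invariant under all substitutions $f_{i+1}\mapsto f_{i+1}+tf_i$.

**Proposition 5.1.** *For $k\ge1$, the module $(M_k^\lambda)^*$ consists of those $\varphi\in(\Delta^\lambda V_k)^*$ that vanish whenever the binary forms $f_1,\dots,f_r$ have a common linear factor.*

*Proof.* The ring $R$ is generated by $R_1$, which is spanned by the tensors $\ell^{\otimes n}$ with $\ell\in E$. Multiplication by $\ell^{\otimes n}$ is $\Delta^\lambda$ applied to the multiplication map $\ell:V_{k-1}\to V_k$. So $\varphi$ annihilates $(R_+N^\lambda)_k$ exactly when it vanishes on $(\ell V_{k-1})^r$ for every $\ell$. ∎

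Take $\lambda=(a,b)$ with $b\geq1$. The vanishing condition then says that $\varphi$ is divisible by the resultant of $f_1$ and $f_2$. The resultant is irreducible of bidegree $(k,k)$, and it is invariant under $\mathrm{SL}_2$ and under $f_2\mapsto f_2+tf_1$. Dividing by it gives
$$M_k^{(a,b)}\cong\Delta^{(a-k,b-k)}V_k\qquad(1\le k\le b).$$
This isomorphism is defined over the prime field. So Theorem A contains the two-row theorem of [GMSW2].

## 6. Proof of Theorem C

We use the following standard facts about strict polynomial functors of degree $n$ over a field, or equivalently modules for the Schur algebra $S(n,n)$. See [FS, §§2–3] and [Do, §3.3 and Appendix].

* The functors $\Gamma^\alpha=\bigotimes_{i=1}^s\operatorname{Sym}_{\alpha_i}$ with $|\alpha|=n$ are projective generators. Evaluation at $v_1^{\otimes\alpha_1}\otimes\dots\otimes v_s^{\otimes\alpha_s}$, for the standard basis $v_i$ of $K^s$, identifies $\operatorname{Hom}(\Gamma^\alpha,F)$ with the $\alpha$-weight space of $F(K^s)$.
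* The global dimension is finite. A nonzero functor has a Weyl filtration exactly when its Weyl filtration dimension is $0$.
* The functors $\bigwedge^\alpha=\bigotimes_i\bigwedge^{\alpha_i}$ have $\nabla$-filtrations. Each $\nabla^\mu$ is a quotient of a direct summand $T(\mu)$ of some $\bigwedge^\alpha$, and the kernel has a $\nabla$-filtration.

Multiplication $V_j\to\operatorname{Hom}(V_d,V_{d+j})$ and the structure map of $F$ give
$$R_j\to\operatorname{Sym}_n\operatorname{Hom}(V_d,V_{d+j})\to\operatorname{Hom}\big(F(V_d),F(V_{d+j})\big).$$
This defines the $R$-module $N(F)$, and $F\mapsto N(F)$ is exact. We have $\Gamma^\alpha=\Delta^\theta$, where $\theta$ has rows of lengths $\alpha_i$ and no two boxes in the same column. By Theorem A, $N(\Gamma^\alpha)$ is therefore finitely generated and free.

Let $\Lambda_d(V)=\bigwedge^n(V\otimes V_d)$. A natural transformation $F\to\Lambda_d$ gives maps
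$$F(V_j)\to\textstyle\bigwedge^n(V_j\otimes V_d)\to\bigwedge^nV_{j+d},$$
which together are $R$-linear. We obtain a map
$$\operatorname{Hom}(F,\Lambda_d)\longrightarrow\operatorname{Hom}_R(N(F),R\delta)_d,\tag{5}$$
natural in $F$.

Take $F=\Gamma^\alpha=\Delta^\theta$. By the first fact above, the left side of (5) is $\bigwedge^\alpha V_d=N^{\theta'}_d$. The element $A_{\mathrm{Row}}g$ corresponds to the transformation sending $f$ to the class of $f\otimes g$ in $\bigwedge^n(V\otimes V_d)$, as one sees by evaluating at $v_1^{\otimes\alpha_1}\otimes\dots\otimes v_s^{\otimes\alpha_s}$. Its image under (5) is $f\mapsto A_{\mathfrak S}(fg)$. So in this case (5) is the isomorphism (3).

For general $F$, choose a resolution by finite sums of the $\Gamma^\alpha$. Applying $N$ gives a free resolution of $N(F)$, and (5) gives
$$\operatorname{Ext}^i_R(N(F),R\delta)_d\cong\operatorname{Ext}^i(F,\Lambda_d)\qquad\text{for all }i,d.$$
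Over the polynomial ring $R$, the projective dimension of $N(F)$ is the largest $i$ for which the left side is nonzero for some $d$. Also $\Lambda_d\cong\bigoplus\bigwedge^\alpha$, summed over $\alpha\in\mathbb Z_{\ge0}^{d+1}$ with $|\alpha|=n$. Hence
$$\operatorname{pd}_RN(F)=\max\{i:\operatorname{Ext}^i(F,\textstyle\bigwedge^\alpha)\ne0\text{ for some }\alpha\}.$$

Let $e$ be the Weyl filtration dimension of $F$. For $i>e$, the functor $\operatorname{Ext}^i(F,-)$ vanishes on everything with a $\nabla$-filtration. So the maximum above is at most $e$. For the same reason, $\operatorname{Ext}^e(F,T(\mu))\to\operatorname{Ext}^e(F,\nabla^\mu)$ is onto for every $\mu$. So the maximum equals $e$.

Finally, by comparing characters, $\nabla^\lambda$ has a Weyl filtration only if $\nabla^\lambda\cong\Delta^\lambda$. ∎

## 7. Proof of Theorem D

Let $K$ have characteristic $p$, and write $q=p^r$, so that $q\le n<pq$.

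A finite-dimensional $\mathrm{SL}_2$-module is *good* if it has a filtration with layers of the form $V_i$. It is *tilting* if both it and its dual are good. Write $L(t)$ for the simple module of highest weight $t$, and $Z^{[s]}$ for the $s$-th Frobenius twist of $Z$. We use these standard facts [Ja, II.3, II.4, II.E].

* **(G1)** Good modules are closed under extensions, summands, tensor products and cokernels of injections. If $Z$ and $W^*$ are good, then $\operatorname{Ext}^1(W,Z)=0$. Tilting modules are determined by their characters.
* **(G2)** The Steinberg module $V_{p^s-1}$ is self-dual, and $V_{p^sm-1}\cong V_{p^s-1}\otimes V_{m-1}^{[s]}$. For $t_0<q$ and $t_1<p$, we have $L(t_0+qt_1)\cong L(t_0)\otimes V_{t_1}^{[r]}$.
* **(G3)** If all weights of $Z$ are at least $-i$, then $V_i\otimes Z$ is good. This follows from the tensor identity and Kempf vanishing.

Any module $Z$ is a summand of $Z\otimes Z^*\otimes Z$. In particular, the tilting module $S$ is a summand of $S^{\otimes3}$.

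Put $P_m=V_0\otimes V_1\otimes\dots\otimes V_{m-1}$, with $P_0=K$. Multiplication gives an isomorphism
$$P_m\otimes\operatorname{Sym}_mV_j\xrightarrow{\ \sim\ }V_j\otimes V_{j+1}\otimes\dots\otimes V_{j+m-1}\tag{6}$$
(compare [GMSW1, Corollary 1.3]). Indeed, Artin's monomials $\prod_ix_i^{a_i}$ with $a_i<i$ are linearly independent over the symmetric polynomials. So the map is injective, and for $j\ge0$ both sides have dimension $(j+1)\cdots(j+m)$.

### 7.1 Splitting the filtration

Call $Z$ *$S$-good* if $S\otimes Z$ is good. Good modules are $S$-good. By (G1), $S$-good modules are closed under extensions, summands and cokernels of injections. They are also closed under tensor products, because $S\otimes Z\otimes W$ is a summand of $S\otimes(S\otimes Z)\otimes(S\otimes W)$.

**Lemma 7.1.** *The modules $R_d$ and $N_d^\theta$ are $S$-good for all $d$.*

*Proof.* *Step 1.* By (G3), $L(t_0)$ is $S$-good for $t_0<q$. By (G2), $V_{t_1}^{[r]}$ is $S$-good. Hence $L(t)$ is $S$-good for all $t<pq$. Taking composition series shows that $V_i^*$ is $S$-good for $i<n$. So $P_m^*$ is $S$-good for $m\le n$.

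*Step 2.* Let $1\le i\le n$, and write $i=p^si'$ with $p\nmid i'$. Then $s\le r$. Put $S'=V_{p^s-1}$. By (G2), $V_{i-1}\cong S'\otimes Z$ with $\dim Z=i'$, and $S'$ is a tensor factor of $S$.

Since $p\nmid\dim Z$, the trivial module is a summand of $Z^*\otimes Z$. Since $S'$ is a summand of $S'\otimes S'^*\otimes S'$, it follows that $S$ is a summand of $S\otimes V_{i-1}^*\otimes V_{i-1}$. Iterating, $S$ is a summand of $S\otimes P_m^*\otimes P_m$ for $m\le n$.

*Step 3.* For $m\le n$, the module $S\otimes\operatorname{Sym}_mV_d$ is therefore a summand of
$$(S\otimes P_m^*)\otimes(P_m\otimes\operatorname{Sym}_mV_d).$$
This is good by Step 1 and (6). So $\operatorname{Sym}_mV_d$ is $S$-good, and hence so are $R_d$ and every $\Gamma^\alpha(V_d)$.

The functor $\Delta^\theta$ has a finite resolution by summands of sums of the $\Gamma^\alpha$. Evaluate this resolution at $V_d$ and take successive cokernels from the left. It follows that $N_d^\theta$ is $S$-good. ∎

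Call a graded equivariant $R$-module *split* if it is isomorphic to $Z\otimes R$ for a finite-dimensional graded tilting module $Z$. Split modules have three properties.

* **(S1)** A split module is determined by its graded character. The graded character of $R$ is an invertible power series, so the character of each $Z_k$ is determined, and (G1) applies.
* **(S2)** Split modules are closed under tensoring with tilting modules and under summands. To see the second claim, let $N$ be a summand of $Z\otimes R$. It is graded projective, hence free, and $\bar N=N/R_+N$ is a summand of $Z$. The composite $\bar N\to Z\to Z\otimes R\to N$ is an equivariant section, and it induces $\bar N\otimes R\cong N$.
* **(S3)** If $S\otimes N$ is split and $N\cong S\otimes N'$ for some graded equivariant $R$-module $N'$, then $N$ is split. This holds because $N$ is then a summand of $S\otimes S\otimes N$.

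**Proposition 7.2.** *Let $W$ be a tensor product, possibly empty, of modules $V_i$ with $0\le i<n$. Then $S\otimes W\otimes N^\theta$ is split.*

*Proof.* Put $B_k=(\mathcal F_{k-1}N^\theta)_k$, so that there is an exact sequence
$$0\to B_k\to N_k^\theta\to M_k^\theta\to0.$$
By Theorem A, $B_k$ is filtered by the modules $M_j^\theta\otimes R_{k-j}$ with $j<k$. By Lemma 7.1 and induction on $k$, both $B_k$ and $M_k^\theta$ are $S$-good.

The same holds for $\theta'$. So by Theorem B, $(M_k^\theta)^*$ is $S$-good as well. Hence $S\otimes M_k^\theta$ is tilting.

By (G1), the displayed sequence splits after tensoring with $S$. The resulting sections induce an equivariant map
$$\Big(\bigoplus_kS\otimes M_k^\theta\Big)\otimes R\to S\otimes N^\theta.$$
It is an isomorphism because $N^\theta$ is free. So $S\otimes N^\theta$ is split.

By Step 1 of Lemma 7.1, $S\otimes W$ is tilting. The module $S\otimes W\otimes N^\theta$ is a summand of $S\otimes(S\otimes W)\otimes(S\otimes N^\theta)$, so it is split by (S2). ∎

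This proves Theorem D(a).

### 7.2 The hook content formula and King's isomorphism

Put
$$H^\lambda=\bigotimes_{u\in\lambda}V_{h(u)-1},\qquad C^\lambda=\bigoplus_d\ \bigotimes_{u\in\lambda}V_{d+c(u)}.$$
Multiplication makes $C^\lambda$ a graded equivariant $R$-module. Stanley's hook content formula [St, Theorem 7.21.2] says that
$$\operatorname{ch}(H^\lambda\otimes N_d^\lambda)=\operatorname{ch}C_d^\lambda.\tag{7}$$
This holds for all $d\in\mathbb Z$, since both sides vanish when $d<\ell(\lambda)-1$.

*Proof of (b).* First let $\eta=(a+1,1^b)$ be a hook with $m=a+b+1$ boxes. By (6),
$$C_d^\eta\cong P_m\otimes\operatorname{Sym}_mV_{d-b}.\tag{8}$$
Also $H^\eta\cong P_a\otimes P_b\otimes V_{a+b}$. Applying (6) to $P_a\otimes\operatorname{Sym}_aV_b$ gives $H^\eta\otimes\operatorname{Sym}_aV_b\cong P_m$. Together with (4) and (8), this yields $C^\eta\cong H^\eta\otimes N^\eta$. Both this isomorphism and (8) are linear over the symmetric polynomials in the variables of $\eta$.

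Now decompose $\lambda$ into its principal hooks $\eta_1,\dots,\eta_s$, largest first. Their corners lie on the main diagonal, so $C_d^\lambda=\bigotimes_iC_d^{\eta_i}$. Let $\theta$ be the skew diagram made of these hooks placed in disjoint rows and columns. Then $N_d^\theta=\bigotimes_iN_d^{\eta_i}$. Tensoring the hook isomorphisms in each degree gives
$$C^\lambda\cong\Big(\bigotimes_iH^{\eta_i}\Big)\otimes N^\theta.$$
This isomorphism is $R$-linear, because $R_j\subseteq\bigotimes_i\operatorname{Sym}_{|\eta_i|}V_j$.

By Proposition 7.2, both $S\otimes C^\lambda$ and $S\otimes H^\lambda\otimes N^\lambda$ are split. By (7) and (S1), they are isomorphic.

Suppose now that $q$ is a hook length of $\lambda$. Then $S$ is a tensor factor of $H^\lambda$. Moreover $q\le|\eta_1|$, so $S$ is a tensor factor of $P_{|\eta_1|}$, and hence of the $R$-module $C^\lambda$ by (8). By (S3), both $H^\lambda\otimes N^\lambda$ and $C^\lambda$ are split. By (7) and (S1), they are isomorphic. ∎

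*Proof of (c).* The contents of $\lambda$ form the multiset union of the intervals $[-\beta_i,\beta_i+t]$. Those of $\lambda'$ form the union of the intervals $[-\beta_i-t,\beta_i]$. So $C_d^\lambda\cong C_{d+t}^{\lambda'}$ for all $d$. Also $H^\lambda\cong H^{\lambda'}$.

By (7), $N_d^\lambda$ and $N_{d+t}^{\lambda'}$ have the same character for all $d\in\mathbb Z$. Proposition 7.2 and (S1) now give the result. ∎

**Remark 7.3 ($S$ cannot be omitted in general).**

For (a), let $\theta$ consist of $p$ boxes in distinct rows and columns, and let $d=1$. The term $k=0$ is $\operatorname{Sym}_pE$. This is not tilting, so it is not a summand of $\Delta^\theta E=E^{\otimes p}$.

For (b), take $K=\mathbb F_4$, $\lambda=(2,2)$ and $d=2$. The coefficient of $XY$ is an invariant functional on $V_2$. Its square is nonzero on the invariant $X^2\cdot Y^2-XY\cdot XY\in\operatorname{Sym}^2V_2$. So $\Delta^{(2,2)}V_2\cong(\operatorname{Sym}^2V_2)^*$ has a trivial summand, and $H^\lambda=V_2\otimes E\otimes E$ is a summand of $H^\lambda\otimes\Delta^\lambda V_2$.

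Now restrict to $\mathrm{SL}_2(\mathbb F_4)$. The Steinberg module $V_3$ is projective, so $C_2^\lambda$ is projective. However, $H^\lambda$ has the projective submodule $E^{[1]}\otimes E\otimes E\cong V_3\otimes E$, with quotient $E\otimes E$. This quotient is not projective, since the sum of the four lower unitriangular matrices annihilates it. So $H^\lambda$ is not projective, and $H^\lambda\otimes\Delta^\lambda V_2\not\cong C_2^\lambda$.

For (c), counterexamples are given by [MW, Theorem 1.6].
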